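\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}

\title{Single face shortest vertex-disjoint paths\\ with serial terminals in $O(n\log\log n)$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-sum $k$ vertex-disjoint paths problem asks to connect $k$ terminal pairs $(s_i,t_i)$ by disjoint paths of least total length. Borradaile, Nayyeri and Zafarani solved it in $O(kn^5)$ time in undirected planar graphs when the terminals appear on one face in the order $s_1,t_1,\ldots,s_k,t_k$.

We solve the same problem deterministically in $O(n\log\log n)$ time, for any number of pairs and arbitrary nonnegative lengths. For every fixed $k$ we obtain linear time.
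\end{abstract}

\section{Introduction}

An instance of the \emph{$k$-min-sum problem} is a graph with nonnegative edge lengths and terminal pairs $(s_1,t_1),\ldots,(s_k,t_k)$. The task is to join each $s_i$ to $t_i$ by a path $Q_i$ so that the paths are vertex-disjoint and their total length is minimum. When $k$ is part of the input, even feasibility is NP-hard in planar graphs~\cite{Lyn75}. In general undirected graphs, Bj\"orklund and Husfeldt~\cite{BH19} gave a randomized polynomial-time algorithm for $k=2$ and unit lengths. A recent preprint of Zhao and Xiao~\cite{ZX26} handles every fixed $k$, with a polynomial of degree $2^{O(k^2)}$.

More is known for planar graphs whose terminals lie on few faces. Colin de Verdi\`ere and Schrijver~\cite{CS11} achieve $O(kn\log n)$ time when one face carries the sources and another the sinks. They raised the case of a single face. There, Kobayashi and Sommer~\cite{KS10} take $O(n^4\log n)$ time for $k=3$. For unit lengths, Datta, Iyer, Kulkarni and Mukherjee~\cite{DIKM18} give a randomized $O(4^kn^{\omega})$ time algorithm, where $\omega$ is the matrix multiplication exponent. Borradaile, Nayyeri and Zafarani~\cite{BNZ15} treat the \emph{serial} order $s_1,t_1,\ldots,s_k,t_k$ in $O(kn^5)$ time. To our knowledge this is still the best bound for serial terminals that is polynomial in both $n$ and $k$. We prove:

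\begin{theorem}\label{thm:main}
Let $G$ be an undirected plane graph with $n$ vertices and nonnegative edge lengths, in which $s_1,t_1,\ldots,s_k,t_k$ appear in this order on the boundary of a face. The $k$-min-sum problem on $G$ can be solved deterministically in time
\[
O\bigl(n\cdot\min\{\log\log n,\ \log^3k\}\bigr).
\]
\end{theorem}

The bound is optimal for every fixed $k$. For unbounded $k$ it is within a factor $\log\log n$ of optimal; we do not know whether that factor can be removed.

From~\cite{BNZ15} we take the idea of confining each path to a region bounded by a shortest path, and of running a dynamic program over the tree-like contacts between regions. The tables of such a program have two indices and can have quadratic size. Our main observation is that, suitably defined, they have min-plus rank $O(\log k)$, and that the number of branchings that need rank $h$ decays exponentially in $h$. We therefore store a table as a few vectors, and we manipulate the vectors implicitly by shortest path computations. Three other earlier ideas are used: cutting the graph along a shortest path tree, as in Takahashi, Suzuki and Nishizeki~\cite{TSN96}; measuring paths against a shortest path, as in Suurballe~\cite{Suu74}; and dense distance graphs on pieces of polylogarithmic size, as in Italiano et al.~\cite{INSW11}.

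\paragraph{Definitions and assumptions}
We assume that $G$ is simple and connected, that $k\ge2$, and that the terminals are distinct and lie on the outer face. Lengths are real numbers that can be added, subtracted and compared in constant time. Shortest paths need not be unique.

\section{Preliminaries}

\paragraph{Paths and matrices.}
We write $\ell(P)$ for the length of $P$, and $P[u,v]$ for the subpath between $u$ and $v$ of a path or tree $P$. The size $|G|$ of a graph counts its vertices and edges. A subgraph is \emph{convex} if it contains a shortest path of the whole graph between any two of its vertices. All matrix products are min-plus products: $(AB)(x,y)=\min_z A(x,z)+B(z,y)$.

\paragraph{Planarity.}
Two paths in a closed disk whose ends alternate around its boundary share a vertex. In a plane digraph, two opposite arcs count as one edge. We use two standard tools.

\begin{lemma}[Henzinger et al.~\cite{HKRS97}]\label{lem:sssp}
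Consider a plane digraph with nonnegative lengths and initial labels $\lambda(u)$ on vertices that lie on $O(1)$ faces. The values $\min_u\lambda(u)+\dist(u,v)$ for all $v$ can be computed in linear time.
\end{lemma}

This is the single-source algorithm, run once for each of the faces with a new source inside it.

\begin{lemma}[\cite{KMS13,Kle05,FR06}; see also \cite{MS12,KMNS17}]\label{lem:ddg}
Given a plane digraph of size $O(m)$ with nonnegative lengths and a parameter $2\le\rho\le m$, the following can be computed in $O(m\log\rho)$ time.
\begin{enumerate}
\item A partition of the edges into $O(m/\rho)$ \emph{pieces} of size $O(\rho)$. Each piece has $O(\sqrt\rho)$ \emph{boundary vertices}, which lie on $O(1)$ of its faces and include every vertex it shares with another piece.
\item The \emph{dense distance graph} of each piece: the complete digraph on its boundary vertices, weighted by distances in the piece.
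\end{enumerate}
Afterwards, take any of these dense distance graphs, with at most $\nu$ vertices counted with multiplicity, and at most $\nu$ further arcs of nonnegative length, where $\nu=O(m)$. Single-source shortest paths in their union take $O(\nu\log^2m)$ time.
\end{lemma}

\section{Structural properties}\label{sec:structure}

This section turns the problem into one of covering the vertices shared by $k$ shortest paths. We begin with a decomposition that is used twice.

Take a connected undirected plane graph with leaves $y_0,\ldots,y_p$ in this order on its outer face, and put $y_{p+1}=y_0$. Surround the graph by the cycle $y_0y_1\cdots y_{p+1}$, called the \emph{rim}. Each rim edge is made longer than all non-rim edges together, so no shortest path uses it. Let $T$ be the union of the paths from $y_0$ to $y_1,\ldots,y_p$ in a shortest path tree rooted at $y_0$. For $1\le j\le p+1$, the \emph{wedge} $W_j$ is the part of the graph in the closed disk bounded by the rim edge $y_{j-1}y_j$ and $T[y_{j-1},y_j]$. These disks are the inner faces of the union of $T$ and the rim. Hence each edge is in at most two wedges, a vertex in two wedges is on $T$, and the wedges can be found in linear time.

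\begin{lemma}\label{lem:wedge}
For $1\le a\le b\le p+1$, the subgraph $W_a\cup\cdots\cup W_b$ is convex.
\end{lemma}
\begin{proof}
Unless it is the whole graph, this subgraph fills a disk bounded by rim edges and $T[y_{a-1},y_b]$. Consider a subpath of a shortest path that leaves the disk at $u$ and first returns at $v$. Both $u$ and $v$ lie on $T[y_{a-1},y_b]$. If one is an ancestor of the other, then $T[u,v]$ is a shortest path. Otherwise let $z$ be their lowest common ancestor. The subpath goes from one side of the disk to the other, so it meets $T[y_0,z]$ at a vertex $w$. Its length is then at least $\dist(u,w)+\dist(w,v)\ge\ell(T[u,v])$. In both cases we may replace it by $T[u,v]$.
\end{proof}

Attach a new leaf to each terminal of $G$ by an edge of length zero, and let these leaves be the terminals. Add a rim through them whose edges have length $M=1+\ell(G)$. The new instance is feasible. The original one is feasible exactly when the new optimum is less than $M$, and then the optimal solutions correspond.

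Let $P_i$ be a shortest $s_i$-to-$t_i$ path in the wedge of the rim edge $s_it_i$. By Lemma~\ref{lem:wedge} it is shortest in $G$. The \emph{region} $R_i$ is the part of $G$ in the closed disk bounded by $P_i$ and the edge $s_it_i$. The regions lie in different wedges, so they have total size $O(n)$ and are found in $O(n)$ time. A vertex of $R_i$ that is not on $P_i$ belongs to no other region. The next lemma is from~\cite{BNZ15}; we give a proof that allows ties.

\begin{lemma}\label{lem:region}
Some optimal solution has $Q_i\subseteq R_i$ for all $i$.
\end{lemma}
\begin{proof}
We modify the paths of an optimal solution one at a time. Suppose $Q_i$ is not the edge $s_it_i$. The union of $P_i$, $Q_i$ and this edge is $2$-connected. Its inner and outer faces at the edge are bounded by the edge and by $s_i$-to-$t_i$ paths $Q'$ and $P'$, respectively. An edge on both $Q'$ and $P'$ forms a cut with $s_it_i$, so it lies on both $P_i$ and $Q_i$. Thus $\ell(Q')+\ell(P')\le\ell(Q_i)+\ell(P_i)$, which gives $\ell(Q')\le\ell(Q_i)$. The path $Q'$ lies in $R_i$. It also lies in the closed disk bounded by $Q_i$ and $s_it_i$, which no other $Q_j$ meets. Replace $Q_i$ by $Q'$.
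\end{proof}

Let $\mathcal W$ be the word that lists the inner vertices of $P_1$, then those of $P_2$, and so on, each path read from $s_i$ to $t_i$.

\begin{lemma}\label{lem:word}
The word $\mathcal W$ has no subsequence $u\,v\,u\,v$ with $u\ne v$.
\end{lemma}
\begin{proof}
A repeated vertex lies in two wedges, and so on $T$. The path $P_i$ meets $T$ only in $T[s_i,t_i]$, and in the order of that path. Indeed, if $u$ preceded $v$ on $T[s_i,t_i]$ but followed it on $P_i$, then $P_i[s_i,v]$ and $P_i[u,t_i]$ would be disjoint paths with alternating ends in the wedge. So the repeated vertices of $\mathcal W$ form a subsequence of the closed walk around $T$. That walk uses each edge twice, whereas $u\,v\,u\,v$ would make it use an edge of $T[u,v]$ three times.
\end{proof}

A \emph{detour} is a path in $R_i$ between two vertices $x,x'$ of $P_i$ with no inner vertex on $P_i$; an edge of $P_i$ qualifies. It \emph{spans} the edges of $P_i[x,x']$ and \emph{bypasses} the inner vertices of $P_i[x,x']$. Its \emph{excess} is its length minus $\ell(P_i[x,x'])$, which is nonnegative.

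Order the edges of $P_i$ from $s_i$ to $t_i$. For edges $e\le f$, the \emph{interval} $(e,f)$ consists of the vertices of $P_i$ between them, regarded as occurrences in $\mathcal W$. Its cost $c(e,f)=c(f,e)$ is the least excess of a detour that spans both $e$ and $f$. We have $c(e,e)=0$, and the rim edge gives $c(e,f)\le M$. Shrinking an interval does not increase its cost. A \emph{cover} is a family of intervals that contains all but at most one occurrence of each vertex of $\mathcal W$.

\begin{lemma}\label{lem:cover}
The optimal length is $\sum_i\ell(P_i)$ plus the minimum cost of a cover. A minimum-cost cover yields an optimal solution in $O(n)$ time.
\end{lemma}
\begin{proof}
Take a solution as in Lemma~\ref{lem:region}, and cut $Q_i$ at its vertices on $P_i$ into detours. Their signed advances along $P_i$ add up to $\ell(P_i)$. So the detours traversed forwards have total excess at most $\ell(Q_i)-\ell(P_i)$. They bypass every vertex of $P_i$ that $Q_i$ misses. Since the $Q_i$ are disjoint, the bypassed intervals form a cover.

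Conversely, take a cover, and let $S_i$ be the union of its intervals on $P_i$. Choose detours that bypass all of $S_i$, with least total excess and, subject to that, as few as possible. None of their spans contains another. Suppose two have ends $x,z$ and $x',z'$ in the order $x,x',z,z'$. They share an inner vertex. Exchanging their parts there gives an $x$-to-$z'$ walk with no inner vertex on $P_i$, and an $x'$-to-$z$ walk of length at least $\ell(P_i[x',z])$. So one detour replaces both with no more excess, a contradiction.

The spans are therefore edge-disjoint. Substituting the detours into $P_i$ gives an $s_i$-to-$t_i$ walk in $R_i-S_i$. Its length is at most $\ell(P_i)$ plus the cost of the intervals on $P_i$. We output a shortest $s_i$-to-$t_i$ path in each $R_i-S_i$. These graphs are pairwise disjoint, by the definition of a cover.
\end{proof}

\section{Algorithmic toolbox}\label{sec:toolbox}

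Fix a region $R$ with shortest path $P=x_1\cdots x_p$, and put $e_j=x_jx_{j+1}$. The dynamic program will access the costs $c$ only through the following structure.

A \emph{sweep} moves a \emph{current edge} along $P$, starting with the edge at one end. It has \emph{registers} $X_1,\ldots,X_H$. These are vectors indexed by the edges visited so far, and new entries are $\infty$. With $\lambda\in[0,\infty]$, the operations are:
\begin{itemize}
\item \emph{advance}: make the next edge current;
\item \emph{set}$(r,\lambda)$: lower the entry of $X_r$ at the current edge to $\lambda$, if it is larger;
\item \emph{merge}$(r,s,\lambda)$: replace $X_r$ by the entrywise minimum of $X_r$ and $X_s+\lambda$;
\item \emph{clear}$(r)$: make all entries of $X_r$ equal to $\infty$;
\item \emph{query}$(r)$: return $\min_e X_r(e)+c(e,f)$, where $f$ is the current edge.
\end{itemize}
Consider two sweeps from opposite ends, with registers $X_r$ and $Y_s$, that have at most one visited edge in common. Their \emph{join} is the matrix
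\[
J(r,s)=\min_{e,f}\ X_r(e)+c(e,f)+Y_s(f).
\]
The sequence of operations is known in advance, except for the numbers $\lambda$, which may depend on earlier answers. An operation has \emph{weight} $2^{r/8}$, where $r$ is the largest register number it names; an advance has weight $1$.

\begin{lemma}\label{lem:sweep}
Let $m$ be $|R|$ plus the total weight of the operations, and let $H$ be the largest register number used. The two sweeps and their join can be executed in $O(m\cdot\min\{\log\log m,H^3\})$ time.
\end{lemma}

Note that $H=O(\log m)$. The rest of this section proves the lemma.

\subsection{A planar network for the costs}

We first express $c$ by distances in a planar digraph that can be traversed only from left to right.

\begin{lemma}\label{lem:network}
In $O(|R|)$ time we can build a plane digraph $N$ with nonnegative lengths, vertices $u_1,\ldots,u_p$ in this order on its outer face, and an integer \emph{time} for each vertex, with the following properties. The time of $u_t$ is $t$, time never decreases along an arc, and
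\[
c(e_j,e_{t-1})=\min_{a\le j}\dist_N(u_a,u_t)-2M\qquad(1\le j<t\le p).
\]
\end{lemma}
\begin{proof}
Lengthen each edge of $R$ by $M$ for each end that it has on $P$. Using edges of length zero drawn outside $R$, attach a leaf $y_j$ to each $x_j$ and one more leaf $y_0$ to $x_1$. Split vertices by edges of length zero until all degrees are at most three, and add a rim. Let $d$ be the distance in this graph, and let $T$ and $W_1,\ldots,W_{p+1}$ be its tree and wedges. Let $\pi_j$ be the original length of $P[x_1,x_j]$, and put
\[
\Phi_t(v)=\min_{t\le b\le p}\ d(v,y_b)-\pi_b\quad(1\le t\le p),\qquad \Phi_0=\Phi_1 .
\]
Then $\Phi_t$ is nondecreasing in $t$, and $\Phi_a(y_a)=-\pi_a$. A path of $R$ between two vertices of $P$ has gained $2M$ if it is a detour, and at least $4M$ otherwise. As $c\le M$, it suffices to achieve
\begin{equation}\label{eq:goal}
\dist_N(u_a,u_t)=\Phi_t(y_a)+\pi_a\qquad(a<t).
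\end{equation}

\emph{Cutting along $T$.}
Take disjoint copies of the wedges, with each edge usable in both directions. Write $v^j$ for the copy of $v$ in $W_j$. Whenever $v^i$ and $v^{j+1}$ are consecutive copies of $v$, add a \emph{crossing} vertex $(v,i,j)$ and arcs $v^i\to(v,i,j)\to v^{j+1}$ of length zero. Call this digraph $S$. The leaf $y_t$ has the single crossing $u_t=(y_t,t,t)$, for $1\le t\le p$. Every other crossing $(v,i,j)$ corresponds to a child $v'$ of $v$ in $T$ whose subtree has the leaves $y_i,\ldots,y_j$.

Define an index by $\iota(v^j)=j-1$ and $\iota(v,i,j)=j$. It does not decrease along the arcs of $S$. We claim:
\begin{equation}\label{eq:lift}
\text{for $v\in W_j$ and $\max\{j-1,1\}\le b\le p$,}\qquad \dist_S(v^j,y_b^{b+1})=d(v,y_b).
\end{equation}
Projecting paths gives ``$\ge$''. For the converse, use Lemma~\ref{lem:wedge} to take a shortest $v$-to-$y_b$ path in $W_j\cup\cdots\cup W_{b+1}$. Let $w$ be its last vertex in $W_j$. Since $W_j$ is convex, we reach $w^j$ at cost $d(v,w)$. If $w=y_b$ we are done, possibly after passing $u_b$. Otherwise the next edge lies in some $W_{j'}$ with $j<j'\le b+1$. Cross to $w^{j'}$ and repeat.

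For a copy or crossing $z$ of $v$, put $\varphi(z)=\Phi_{\iota(z)}(v)$. By \eqref{eq:lift}, $\varphi(z)=\min_b\dist_S(z,y_b^{b+1})-\pi_b$. So Lemma~\ref{lem:sssp}, applied to the reverse of $S$, computes $\varphi$.

\emph{The network.}
Add $\varphi(z')-\varphi(z)$ to the length of each arc $z\to z'$ of $S$. The lengths stay nonnegative. Then, for each crossing that corresponds to a child $v'$, add \emph{downward} arcs of length zero from it to the one or two crossings of $v'$. This is $N$. Cutting along $T$ opens a corridor along each tree edge. The crossings bridge the corridors at the tree vertices, and the downward arcs run inside the corridors from one bridge to the next. So $N$ is plane, with the $u_t$ on its outer face. Give $v^j$ time $j$ and $(v,i,j)$ time $i$. No arc decreases time.

\emph{Upper bound in \eqref{eq:goal}.}
Let $b\ge t$ attain $\Phi_t(y_a)$. By \eqref{eq:lift}, $S$ has a path of length $d(y_a,y_b)$ from $u_a$ to $y_b^{b+1}$. It leads from $W_{a+1}$ to $W_{b+1}$, so it passes a crossing $z=(v,i,j)$ with $i\le t\le j$. Its part after $z$ has length at least $\varphi(z)+\pi_b$ in $S$. So its part up to $z$ has length at most $d(y_a,y_b)-\pi_b-\varphi(u_a)=\Phi_t(y_a)+\pi_a$ in $N$. Downward arcs lead from $z$ to $u_t$.

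\emph{Lower bound in \eqref{eq:goal}.}
For a copy or crossing $z$ of $v$, put $\psi(z)=\Phi_{\max\{t,\iota(z)\}}(v)-\varphi(z)\ge0$. Then $\psi(u_a)=\Phi_t(y_a)+\pi_a$ and $\psi(u_t)=0$. It suffices to show that along any arc of $N$, $\psi$ drops by at most the length of the arc. For arcs of $S$ this follows from the triangle inequality, because $\iota$ does not decrease.

Consider a downward arc from $(v,i,j)$ to $(v',i',j')$, where $j'\le j$. If $j\ge t$, then $\psi$ is zero at its tail. If $j<t$, then since $\Phi_{j'}\le\Phi_j$ it is enough to prove
\begin{equation}\label{eq:monge}
\Phi_t(v)+\Phi_j(v')\le\Phi_j(v)+\Phi_t(v').
\end{equation}
Let $b$ attain $\Phi_j(v)$ and let $b'$ attain $\Phi_t(v')$. If $b\ge t$, then $\Phi_t(v)=\Phi_j(v)$ and \eqref{eq:monge} is immediate. Otherwise $j\le b<b'$. Both $v$ and $v'$ lie on $T[y_0,y_j]$, so $v,v',y_b,y_{b'}$ appear in this order around the convex disk $W_{j+1}\cup\cdots\cup W_{p+1}$. Shortest $v$-to-$y_b$ and $v'$-to-$y_{b'}$ paths in this disk meet. Hence $d(v,y_{b'})+d(v',y_b)\le d(v,y_b)+d(v',y_{b'})$, which gives \eqref{eq:monge}.
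\end{proof}

Consider the sweep from $x_1$, with current edge $e_t$. In place of $X_r$ we work with $\hat X_r(a)=\min_{j\ge a}X_r(e_j)$ for $a\le t$. We add a register $\hat X_0$ that is zero for all $a\le t$. Merges and clears keep their meaning, and the other operations change as follows.
\begin{itemize}
\item A set becomes a merge from register $0$.
\item Making $e_t$ current becomes a \emph{load} at $u_t$. It creates coordinate $t$, with value $0$ in register $0$ and $\infty$ in the others.
\item A query at $e_{t-1}$ becomes a \emph{read} at $u_t$, which returns $\min_a\hat X_r(a)+\dist_N(u_a,u_t)$. By Lemma~\ref{lem:network}, subtracting $2M$ gives the answer.
\end{itemize}
We call the resulting sequence a \emph{program}. Everything done while $e_{t-1}$ is current is said to happen at $u_t$, so the load is the last operation there. The other sweep is a program on the network built for the reverse of $P$, with vectors $\hat Y_s(b)=\min_{j<b}Y_s(e_j)$. By Lemma~\ref{lem:network} and the monotonicity of $c$,
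\begin{equation}\label{eq:join}
J(r,s)+2M=\min_{a,b}\ \hat X_r(a)+\dist_N(u_a,u_b)+\hat Y_s(b).
\end{equation}
Here $a$ and $b$ range over the loads of the two programs, and always $a<b$.

A stretch of consecutive operations multiplies the row $(\hat X_0(a),\ldots,\hat X_H(a))$ of every earlier load $a$ by the same matrix. We call it the \emph{transfer matrix} of the stretch.

\subsection{An $O(H^3m)$ time algorithm}

Process the times $t=1,2,\ldots$ in order. For each vertex $z$ of time $t$ we compute the row vector with entries $\min_{a<t}\hat X_r(a)+\dist_N(u_a,z)$, where the registers are taken just before the first operation at $u_t$.

An arc that comes from time $t'<t$ supplies initial labels at its head. They are the vector of its tail, times the transfer matrix of the operations at $u_{t'},\ldots,u_{t-1}$, plus the length of the arc. The vertices of earlier time form a connected subgraph, so these heads lie on one face of the subgraph of time $t$. We apply Lemma~\ref{lem:sssp} to that subgraph once per register. We then execute the operations at $u_t$ on the scalars stored at $u_t$, which answers the reads. Only one arc leaves $u_t$, and it goes to time $t+1$. Along that arc we pass the resulting scalars instead of the product above, which accounts for the new load.

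Every transfer matrix needed is that of $u_i,\ldots,u_j$ for some crossing $(v,i,j)$. These matrices are computed bottom-up in $T$ as their operations finish, with $O(H)$ time per operation and at most one product per crossing. The total is $O(H^3m)$.

For the join, running a finished program backwards on scalars produces any one final register explicitly in $O(m)$ time. Then \eqref{eq:join} takes $H$ shortest path computations and $H^2$ inner products.

\subsection{An $O(m\log\log m)$ time algorithm}

To execute a program, we first give each load and read its own \emph{port}, a leaf on the outer face. Replace $u_t$ by a directed path of length zero with one vertex for each load or read at $u_t$. Incoming arcs go to its first vertex, and the outgoing arc leaves its last. Attach the ports to these vertices by two-way edges of length zero.

Next we measure time by the numbers of the operations. A port and its neighbor get the number of their operation. Any other vertex of old time $t$ gets the number of the first operation at $u_t$, and is deleted if the program has ended by then. Finally, split vertices by two-way edges of length zero until all degrees are at most three. Time still does not decrease along arcs. From now on $u_a$ denotes the port of operation $a$.

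We use only the following properties of $N$: it is plane with maximum degree three, the ports are leaves in program order on the outer face, $u_a$ has time $a$, and time does not decrease along arcs. The subgraph induced by an interval of times inherits them.

\paragraph{Blocks}
The \emph{mass} of an operation is its weight plus the number of vertices of its time. Changing $m$ by at most a constant factor upwards, let $m$ be the total mass. If $m$ is below a suitable constant we use brute force. Otherwise put
\[
\rho=\lceil\log m\rceil^{16},\qquad \Lambda=\rho^3 .
\]
Greedily divide the program into $\mu=O(m/\Lambda)$ \emph{blocks} of consecutive operations, each of which is a single operation or has mass at most $\Lambda$. By the definition of weight, a block names at most $q=O(\log\Lambda)=O(\log\log m)$ registers.

While a block runs, we maintain the transfer matrix of its executed part. It differs from the identity only on the named registers, so this takes $O(q)$ time per operation. We keep a balanced binary tree on the blocks, and store the transfer matrix of each node once its blocks are finished. The transfer matrix of any range of finished blocks is then available in $O(\log^4m)$ time. We will request $O(\mu\rho)$ of them, in $O(m)$ total time.

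For a finished block $\beta$ and a load $a\in\beta$, let $Z_\beta(a,r)$ be the value of $\hat X_r(a)$ at the end of $\beta$. At the end of any later block, the rows of these loads form the matrix $Z_\beta L$, where $L$ is the transfer matrix of the blocks executed since. We can multiply $Z_\beta$ by a vector on the left or on the right in $O(\Lambda)$ time, by running $\beta$ forwards or backwards on scalars. We use this to tabulate the at most $q$ columns of each $Z_\beta$ that have finite entries, in $O(qm)$ total time.

\paragraph{Cells}
Apply Lemma~\ref{lem:ddg} to $N$, in $O(m\log\log m)$ time. A \emph{cell} is a connected component of a piece, ignoring directions. Each port belongs to the cell that contains its edge. A cell \emph{meets} the blocks of its ports. Two blocks are \emph{close} if some cell meets both.

\begin{lemma}\label{lem:cells}
Let $g(C)$ be the number of blocks that the cell $C$ meets. Then $\sum_{g(C)\ge3}g(C)\le6\mu$, and the cells with $g(C)=2$ give rise to at most $3\mu$ distinct close pairs.
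\end{lemma}
\begin{proof}
In each cell take a minimal tree that connects its ports. These trees are edge-disjoint, their leaves are ports, and $N$ has maximum degree three. So they are vertex-disjoint. Contract them, and join the ports of each block to a new vertex in the outer face. This shows that the incidence graph of cells and blocks is planar.

A simple bipartite planar graph has at most twice as many edges as vertices. So the sum $\Sigma$ in the statement satisfies $\Sigma\le2(\Sigma/3+\mu)$, that is, $\Sigma\le6\mu$. Replacing each cell with $g(C)=2$ by an edge gives a planar graph on the blocks, which proves the second claim.
\end{proof}

Let $\Pi_\beta$ be the set of boundary vertices in the cells that meet $\beta$. The lemma has two consequences.
\begin{enumerate}
\item[(a)] Summed over all blocks $\beta$, the cells that meet $\beta$ have size $O(m+\mu\rho)=O(m)$, and the sets $\Pi_\beta$ have size $O(m/\sqrt\rho+\mu\rho)=O(m/\sqrt\rho)$.
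\item[(b)] There are $O(\mu\rho)$ close pairs, and the following \emph{round} takes $O(m)$ time. For every close pair $\beta,\beta'$, apply Lemma~\ref{lem:sssp} once in each common cell, and form $O(1)$ products of a vector with $Z_\beta$ or $Z_{\beta'}$, restricted to the loads in common cells.
\end{enumerate}
To see (b), note that $g(C)=O(\rho)$. So the cells with $g(C)\ge3$ occur $O(\mu\rho)$ times as a common cell of a pair. Each occurrence costs $O(q\rho)$ using the tabulated columns, for a total of $O(q\mu\rho^2)=O(m)$. Each cell with $g(C)=2$ occurs once. For the at most $3\mu$ pairs that have such a cell, we form the products by running the blocks, in $O(\mu\Lambda)=O(m)$ total time.

\begin{lemma}\label{lem:online}
A program can be executed in $O(m\log\log m)$ time.
\end{lemma}
\begin{proof}
The answer to a read $t$ in a block $\beta$ is a minimum over the earlier loads $a$. A path from $u_a$ to $u_t$ uses only times between $a$ and $t$. So the loads in $\beta$ are handled by executing $\beta$ recursively, starting from empty registers, on the subgraph induced by its times. A block with a single operation needs no recursive call.

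For the other loads, when $\beta$ starts we compute
\[
F(r,t)=\min_{a\text{ before }\beta}\ \hat X_r(a)+\dist_N(u_a,u_t)
\]
for every read $t\in\beta$ and every register $r$ named in $\beta$. The transfer matrix of the executed part of $\beta$ then gives their contribution to each read in $O(q)$ time. We obtain $F(r,t)$ as the minimum of two kinds of candidates. Each candidate is at least $\hat X_r(a)$ plus the length of some $u_a$-to-$u_t$ walk, so none is too small.

\emph{Paths without boundary vertices.}
Such a path lies in one cell, so $a$ belongs to an earlier block $\beta'$ close to $\beta$. Let $L$ be the transfer matrix of the blocks between them. For each named $r$, multiply $Z_{\beta'}$ by column $r$ of $L$. Use the result as initial labels on the ports of the loads of $\beta'$, and compute shortest paths in the common cells. Over all blocks this amounts to $q$ rounds, or $O(qm)$ time.

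\emph{Paths with boundary vertices.}
These are found in three steps.
\begin{enumerate}
\item When a block $\beta'$ ends, use each tabulated column of $Z_{\beta'}$ as initial labels in each cell that meets $\beta'$. This gives every vertex of $\Pi_{\beta'}$ a vector of labels, indexed by registers.
\item Consider a node of the binary tree whose children have the block ranges $I$ and $I'$, in this order. Let $U$ be the set of boundary vertices whose times lie in $I\cup I'$. When $I$ ends, take the vectors from step~1 on $\Pi_{\beta'}\cap U$, for all $\beta'\in I$, and bring them to the end of $I$ by transfer matrices. For each register, compute shortest paths from these labels in a graph that contains all dense distance arcs between vertices of $U$. Store the results on $U$.
\item When $\beta$ starts, consider every node with $\beta\in I'$. Bring its stored vectors on $\Pi_\beta\cap U$ to the start of $\beta$ by a transfer matrix. For each named register, use the minima as initial labels in each cell that meets $\beta$, and take the results at the ports of $\beta$.
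\end{enumerate}
Suppose a shortest $u_a$-to-$u_t$ path, with $a\in\beta'$, contains a boundary vertex. Consider the node with $\beta'\in I$ and $\beta\in I'$. Since time is monotone, all boundary vertices of the path are in $U$. Step~1 accounts for the path up to the first of them, step~2 up to the last, and step~3 for the rest.

By (a), the computations in cells take $O(qm)$ time, and the products of vectors with transfer matrices take $O((m/\sqrt\rho)H^2\log m)=O(m)$ time. It remains to choose the graph in step~2. Suppose a piece has $w$ boundary vertices in $U$. If $w\le\rho^{1/4}$, include the at most $w^2$ arcs between them individually. Otherwise include its whole dense distance graph. Either way the piece adds $O(w\rho^{1/4})$ to the parameter $\nu$ of Lemma~\ref{lem:ddg}; this also pays for arcs from a new source that carry the initial labels. Over one level of the binary tree the numbers $w$ add up to $O(m/\sqrt\rho)$. With $O(\log m)$ levels and $O(\log m)$ registers, step~2 costs $O((m/\rho^{1/4})\log^4m)=O(m)$.

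Thus the work outside the recursive calls is $O(m\log\log m)$. The recursive calls have total mass at most $m$, and each has mass at most $\Lambda$. For large $m$ we have $\log\log\Lambda\le\frac12\log\log m$, so the bound follows by induction.
\end{proof}

\begin{lemma}\label{lem:join}
The join can be computed in $O(m\log\log m)$ time.
\end{lemma}
\begin{proof}
Here $m$ is as in Lemma~\ref{lem:sweep}. Take the network of Lemma~\ref{lem:network}, give it one port for each load of either program, and reduce its degrees to three. Divide both programs into blocks, using weights as masses, and form cells. The ports of each block are consecutive, so (a) and (b) hold. Each term of \eqref{eq:join} involves a block $\beta$ of the first program and a block $\beta'$ of the second.

For paths without boundary vertices, $\beta$ and $\beta'$ are close. Use each tabulated column of $Z_\beta$ as initial labels in the common cells, and multiply the resulting labels at the ports of $\beta'$ by $Z_{\beta'}$. This takes $q$ rounds and gives one matrix per close pair. Bring its two sides to the ends of the two programs by transfer matrices.

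For paths with boundary vertices, perform step~1 above for all blocks, with the arcs reversed for the second program. Bring the vectors to the ends of the programs. For each $r$, compute shortest paths from the labels for $\hat X_r$ in the union of all dense distance graphs. For each $s$, add the labels for $\hat Y_s$ and minimize over the boundary vertices. This takes $O(qm+(m/\sqrt\rho)\log^3m)$ time. The entrywise minimum of all these matrices is the right side of \eqref{eq:join}.
\end{proof}

This completes the proof of Lemma~\ref{lem:sweep}.

\section{A near-linear time algorithm}

We compute a minimum-cost cover by dynamic programming over the word $\mathcal W$.

\subsection{Dynamic programming tree}

Let $e$ be an edge of $P_i$ and $f$ an edge of $P_j$, where $i<j$. The part of $\mathcal W$ between them is a \emph{segment} $[e,f]$ if none of its vertices occurs elsewhere in $\mathcal W$. The paths $P_i$ and $P_j$ are its \emph{sides}. The whole word is a segment, from the first edge of $P_1$ to the last edge of $P_k$.

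\begin{lemma}\label{lem:tree}
Every segment $\sigma=[e,f]$ has one of the following forms.
\begin{description}
\item[Leaf.] It is empty and $j=i+1$.
\item[Extension.] It is $v\sigma'$ or $\sigma'v$ with $v$ occurring once in $\mathcal W$, or $v\sigma'v$ with $v$ occurring twice. Here $\sigma'$ is a segment with the same sides.
\item[Concatenation.] An edge of some $P_l$, with $i<l<j$, divides it into segments $\sigma_1$ and $\sigma_2$.
\item[Fan.] It is $v\sigma_1v\sigma_2\cdots v\sigma_dv$, where $d\ge2$ and the $\sigma_l$ are segments.
\end{description}
\end{lemma}
\begin{proof}
If $\sigma$ begins with an unrepeated vertex on $P_i$ or ends with one on $P_j$, it is an extension. Assume neither holds.

Suppose $\sigma$ has no occurrence on $P_i$. If $j>i+1$, divide it at the first edge of $P_{i+1}$. If $j=i+1$, it has no repeated vertex, so it is empty.

Otherwise $\sigma$ begins with a repeated vertex $v$ on $P_i$. Let the last occurrence of $v$ be on $P_l$. If $l<j$, divide $\sigma$ at the edge after that occurrence. Both parts are segments by Lemma~\ref{lem:word}. If $l=j$, then $\sigma$ ends with $v$. Indeed, any other final vertex $u$ is repeated, so it also occurs before $P_j$, and we get $v\,u\,v\,u$. By Lemma~\ref{lem:word} again, the parts between consecutive occurrences of $v$ are segments. So $\sigma$ is an extension or a fan.
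\end{proof}

Applying the lemma recursively to $\mathcal W$ gives a tree with $O(n)$ nodes and $k-1$ leaves. We build it in $O(n)$ time from the lists of occurrences of the vertices. Concatenations and fans are its \emph{branching} nodes.

Define the \emph{order} $h$ of a node as follows. A leaf has order $2$. An extension has the order of its child. A branching node has order $2+\min\{h',h''\}$, where $h'$ and $h''$ are the orders of its first and last children. This quantity behaves like the rank in a leftist heap~\cite{Cra72}.

\begin{lemma}\label{lem:order}
For $t\ge1$, at most $4k/2^{t}$ leaves and branching nodes have order at least $2t$.
\end{lemma}
\begin{proof}
Suppress the extensions. Fewer than $2k$ nodes remain, which proves the case $t=1$. A node of order at least $2t+2$ has two children of order at least $2t$. So the count at least halves when $t$ grows by one.
\end{proof}

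\subsection{Dynamic programming table}

Let $\sigma=[e,f]$ have sides $P_i$ and $P_j$. Its table $D$ is indexed by the edges $x\ge e$ of $P_i$ and $y\le f$ of $P_j$. The entry $D(x,y)$ is the least cost of a family of intervals inside $\sigma$ that, together with the \emph{free} intervals $(e,x)$ and $(y,f)$, contains all but at most one occurrence of each vertex of $\sigma$. At the root, $D(e,f)$ is the minimum cost of a cover.

Since intervals can be shrunk, we may assume that they are disjoint from each other and from the free ones. Longer free intervals can only help, so
\begin{equation}\label{eq:mono}
D(x,y)\le\min\{D(x,f),\ D(e,y)\}.
\end{equation}

For a node of order $h$ we store the number $D(e,f)$ and a factorization
\begin{equation}\label{eq:factor}
D(x,y)=\min_{1\le r\le h}A_r(x)+B_r(y),
\end{equation}
in which
\[
A_1=D(\cdot,f),\qquad B_1\equiv0,\qquad A_2\equiv0,\qquad B_2=D(e,\cdot).
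\]
The vectors $A_r$ are the registers of the sweep of $P_i$ that starts at $t_i$, and its current edge is $e$. The vectors $B_r$ are the registers of the sweep of $P_j$ that starts at $s_j$, and its current edge is $f$. We process the tree bottom-up. Each sweep starts at a leaf and is handed from child to parent until it is joined or reaches the root.

\paragraph{Base case: leaves}
The table has the single entry $0$. Start the two sweeps, and set $A_1$, $A_2$, $B_1$ and $B_2$ to $0$.

\subsection{Non-base cases of the dynamic program}

\paragraph{Extensions}
Let the child be $\sigma'=[e',f']$, with table $D'$. In all cases $D(x,y)=D'(x,y)$ for $x\ge e'$ and $y\le f'$.

If $\sigma=v\sigma'$, then $v$ need not be covered, so $D(e,y)=D'(e',y)$. Advance to $e$, and set $A_1(e)=D'(e',f)$ and $A_2(e)=0$. The case $\sigma'v$ is symmetric.

If $\sigma=v\sigma'v$, one occurrence of $v$ must be covered. When a free interval does this, we get $D(x,f)=D'(x,f')$ and $D(e,y)=D'(e',y)$. Otherwise we pay for the interval, so
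\[
D(e,f)=\min\Bigl\{\min_{x\ge e'}c(e,x)+A_1(x),\ \ \min_{y\le f'}B_2(y)+c(y,f)\Bigr\}.
\]
Advance both sweeps and obtain this value by two queries. Then set $A_1(e)=B_2(f)=D(e,f)$ and $A_2(e)=B_1(f)=0$.

In a new row or column, the right side of \eqref{eq:factor} equals $\min\{D(x,f),D(e,y)\}$, which is $D(x,y)$ by \eqref{eq:mono}. So \eqref{eq:factor} is maintained with $O(1)$ operations, all on registers $1$ and $2$.

\paragraph{Branching nodes}
Let the children be $\sigma_1,\ldots,\sigma_d$, with orders $h_l$ and tables $D_l=A^lB^l$. The columns of $A^l$ and the rows of $B^l$ are the vectors of \eqref{eq:factor}. Consecutive children share a side. Let $J_l=B^l\,c\,A^{l+1}$ be the join of their two sweeps on that side, an $h_l\times h_{l+1}$ matrix.

In a concatenation, at most one interval passes over the dividing edge. If there is none, use the empty interval at that edge. This interval provides a free interval to each child, and every other interval lies inside one child. Hence $D=D_1\,c\,D_2=A^1KB^2$ with $K=J_1$. Put $a_r=K(r,1)$ and $b_s=K(2,s)$. The special form of the first two terms of \eqref{eq:factor} gives $D(e,f)=K(2,1)$ and
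\begin{equation}\label{eq:branch}
\begin{gathered}
D(x,y)=(A^1KB^d)(x,y),\\
D(x,f)=\min_r A^1_r(x)+a_r,\qquad D(e,y)=\min_s b_s+B^d_s(y).
\end{gathered}
\end{equation}

In a fan, consider the occurrence of $v$ between $\sigma_l$ and $\sigma_{l+1}$. If it is covered, its interval provides a free interval to both children, and it contributes the factor $J_l$ as before. If it is not covered, the children receive nothing on that side, and they contribute $A^l_1$ and $B^{l+1}_2$. This amounts to replacing $J_l$ by the matrix $E_l$ that is $0$ at position $(1,2)$ and $\infty$ elsewhere.

Let $K_0=J_1\cdots J_{d-1}$. Let $K$ be the entrywise minimum of $K_0$ and the $d-1$ products in which one $J_l$ is replaced by $E_l$. Thus $K_0$ covers all inner occurrences of $v$, and $K$ covers all but at most one. Advance the two outer sweeps to $e$ and $f$. Query their registers to obtain
\[
\alpha_r=\min_x c(e,x)+A^1_r(x),\qquad \gamma_s=\min_y B^d_s(y)+c(y,f).
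\]
If an outer occurrence of $v$ is uncovered, all the others must be covered. Distinguishing whether this happens shows that \eqref{eq:branch} holds for $x>e$ and $y<f$, with
\[
a_r=\min\bigl\{K_0(r,1),\ \min_sK(r,s)+\gamma_s\bigr\},\qquad
b_s=\min\bigl\{K_0(2,s),\ \min_r\alpha_r+K(r,s)\bigr\}.
\]
At least one outer occurrence is covered, so $D(e,f)=\min\{\min_r\alpha_r+a_r,\ \min_sb_s+\gamma_s\}$.

In both cases we build the new factorization as follows. The vectors $A_1$ and $B_2$ are given by \eqref{eq:branch}, and the zero vectors are inherited. In a fan, we set the entries of these four vectors at $e$ and $f$ as in an extension. If $h_1\le h_d$, the remaining terms pair the columns of $A^1$ with the rows of $KB^d$. Otherwise they pair the columns of $A^1K$ with the rows of $B^d$. This gives $h=2+\min\{h_1,h_d\}$ terms. On the old rows and columns the remaining terms give exactly $D$, and by \eqref{eq:mono} the first two terms do not lower it. The new row and column of a fan are correct as in an extension.

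Apart from its entry at a new edge, every new vector on $P_i$ is a min-plus combination of the $h_1$ old ones, and $h\le2h_1$. We build the new vectors by merges in spare registers, copy them down, and clear the rest. This takes $O(h_1^2)$ operations on registers numbered at most $3h_1$. The same holds on $P_j$ with $h_d$.

Finally, $K_0$ and $K$ can be read off the product of the block matrices $\left(\begin{smallmatrix}J_l&E_l\\ \infty&J_l\end{smallmatrix}\right)$. Multiplying outwards from a child of smallest order takes $O(\sum_lh_l^3)$ time.

\paragraph{Recovering the paths}
Every value in the dynamic program, and every label in the sweeps, is obtained by sums and minima from earlier such values and fixed lengths. Record the operands of each sum and the winner of each minimum. With each label, also record the load it stems from, or the two loads in a join. This adds a constant factor to the time.

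Starting from $D(e,f)$ at the root, mark all values reachable through these records. The loads of each marked query answer or join entry specify an interval, whose cost is at most the amount charged for it in that value. By induction along the recurrences above, these intervals form a cover of cost at most $D(e,f)$. Lemma~\ref{lem:cover} turns it into an optimal solution.

\paragraph{Overall running time}
The sequence of operations in each sweep depends only on the tree, as Lemma~\ref{lem:sweep} requires. Leaves and extensions contribute total weight $O(n)$. A child of order $h$ of a branching node accounts for weight $O(h^22^{3h/8})$ and for $O(h^3)$ time in matrix products. Different such children inherit their orders from different leaves or branching nodes. By Lemma~\ref{lem:order}, both totals are at most
\[
\sum_{h\ge2}4k\,2^{-h/2}\cdot O\bigl(h^32^{3h/8}\bigr)=O(k).
\]
The same lemma shows that all register numbers are $O(\log k)$. The regions have total size $O(n)$, so the parameters $m$ of Lemma~\ref{lem:sweep} add up to $O(n)$. All sweeps and joins therefore take $O(n\cdot\min\{\log\log n,\log^3k\})$ time, which dominates the remaining work. This proves Theorem~\ref{thm:main}.

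\begin{thebibliography}{DIKM18}

\bibitem[BH19]{BH19}
A.~Bj\"orklund and T.~Husfeldt.
Shortest two disjoint paths in polynomial time.
\emph{SIAM J. Comput.} 48, 2019.

\bibitem[BNZ15]{BNZ15}
G.~Borradaile, A.~Nayyeri and F.~Zafarani.
Towards single face shortest vertex-disjoint paths in undirected planar graphs.
\emph{ESA}, 2015. arXiv:1507.05980.

\bibitem[Cra72]{Cra72}
C.~A. Crane.
\emph{Linear lists and priority queues as balanced binary trees}.
PhD thesis, Stanford University, 1972.

\bibitem[CS11]{CS11}
\'E.~Colin de Verdi\`ere and A.~Schrijver.
Shortest vertex-disjoint two-face paths in planar graphs.
\emph{ACM Trans. Algorithms} 7(2), Article 19, 2011.

\bibitem[DIKM18]{DIKM18}
S.~Datta, S.~Iyer, R.~Kulkarni and A.~Mukherjee.
Shortest $k$-disjoint paths via determinants.
\emph{FSTTCS}, 2018. arXiv:1802.01338.

\bibitem[FR06]{FR06}
J.~Fakcharoenphol and S.~Rao.
Planar graphs, negative weight edges, shortest paths, and near linear time.
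\emph{J. Comput. Syst. Sci.} 72, 2006.

\bibitem[HKRS97]{HKRS97}
M.~R. Henzinger, P.~N. Klein, S.~Rao and S.~Subramanian.
Faster shortest-path algorithms for planar graphs.
\emph{J. Comput. Syst. Sci.} 55, 1997.

\bibitem[INSW11]{INSW11}
G.~F. Italiano, Y.~Nussbaum, P.~Sankowski and C.~Wulff-Nilsen.
Improved algorithms for min cut and max flow in undirected planar graphs.
\emph{STOC}, 2011.

\bibitem[Kle05]{Kle05}
P.~N. Klein.
Multiple-source shortest paths in planar graphs.
\emph{SODA}, 2005.

\bibitem[KMNS17]{KMNS17}
H.~Kaplan, S.~Mozes, Y.~Nussbaum and M.~Sharir.
Submatrix maximum queries in Monge matrices and partial Monge matrices, and their applications.
\emph{ACM Trans. Algorithms} 13, 2017.

\bibitem[KMS13]{KMS13}
P.~N. Klein, S.~Mozes and C.~Sommer.
Structured recursive separator decompositions for planar graphs in linear time.
\emph{STOC}, 2013.

\bibitem[KS10]{KS10}
Y.~Kobayashi and C.~Sommer.
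On shortest disjoint paths in planar graphs.
\emph{Discrete Optim.} 7, 2010.

\bibitem[Lyn75]{Lyn75}
J.~F. Lynch.
The equivalence of theorem proving and the interconnection problem.
\emph{ACM SIGDA Newsletter} 5, 1975.

\bibitem[MS12]{MS12}
S.~Mozes and C.~Sommer.
Exact distance oracles for planar graphs.
\emph{SODA}, 2012. arXiv:1011.5549.

\bibitem[Suu74]{Suu74}
J.~W. Suurballe.
Disjoint paths in a network.
\emph{Networks} 4, 1974.

\bibitem[TSN96]{TSN96}
J.~Takahashi, H.~Suzuki and T.~Nishizeki.
Shortest noncrossing paths in plane graphs.
\emph{Algorithmica} 16, 1996.

\bibitem[ZX26]{ZX26}
J.~Zhao and M.~Xiao.
Algorithms for minimum-sum disjoint paths in undirected graphs.
arXiv:2612.20867, 2026.

\end{thebibliography}

\end{document}
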